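# Exact large deviations and phase coexistence for the Beta random walk in random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability $Z$ that the Beta random walk, in a given sample of its medium, lies beyond a point at diffusive distance $\xi$ from its mean. Hartmann, Krajenbrink and Le Doussal predicted the large-deviation rate function of $Z$ for symmetric jump laws and left the proof open. We prove their prediction for every $\xi$ and on the whole interval $[0,1]$, including the region where the rate function is not convex. We extend it to biased and time-dependent jump laws. We also go beyond exponential order at the first-order transition of the tilted measure, where we compute the weights of the two coexisting phases. The method rests on a linear difference equation that is exact at finite time.

## I. Introduction

A random walk in a space-time random medium diffuses normally in almost every sample. The probability $Z$ that it ends beyond a given point on the diffusive scale therefore concentrates, with Gaussian corrections [1]. According to macroscopic fluctuation theory (MFT) [2], atypical values of $Z$ at time $T$ have probability exponentially small in $\sqrt T$, and are governed by the same action as the Kipnis–Marchioro–Presutti (KMP) model.

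The saddle point equations of this action were solved by inverse scattering, by Bettelheim, Smith and Meerson [3] for $\xi=0$ and by Krajenbrink and Le Doussal [4] for all $\xi$. For $\xi>\sqrt8$ the solution has three branches and predicts a first-order transition. Hartmann, Krajenbrink and Le Doussal [5] argued from a Fredholm determinant that the same function describes the symmetric Beta random walk of Barraquand and Corwin [6]. They tested this numerically and posed its proof as an open problem.

Recent exact results in this setting [7] also take MFT as their starting point. Rigorous work on the KMP model [8,9] concerns bounds on path space and does not evaluate the rate function. For the weak noise theory of the KPZ equation there are rigorous results [10], where one difficulty is to exclude unphysical solitonic solutions. Here there is a second difficulty: the Laplace transform of $Z$ determines only the convex envelope of the rate function.

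In this paper we overcome both difficulties, working directly on the lattice. From the moment formula of [6] we derive a finite-time counterpart of the Wiener–Hopf equations of [3,4,11]. (For the open KPZ equation, functional equations were obtained from contour integrals in [12].) This equation fixes the zeros of a transform of the tilted profile, and so selects the physical solution. Read as a recursion on the moments, it also gives the non-convex part.

Section II defines the model and Section III states the results. Section IV derives the linear equation. Section V computes the generating function, and Section VI treats the non-convex region and completes the proofs. Technical lemmas are proved in the appendices.

## II. Model and observables

Fix $\nu>0$ and numbers $\alpha_t,\beta_t>0$ with $\alpha_t+\beta_t=\nu$. A sample consists of independent variables $\omega_{x,t}\sim{\rm Beta}(\alpha_t,\beta_t)$. The walk starts at $X(0)=0$. From $x$ at time $t$ it steps right with probability $\omega_{x,t}$, and left otherwise. We write $\mathbb P,\mathbb E$ for the walk in a given sample, and an overline for the average over samples. Set
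$$N=\Big(\frac12\sum_{t<T}\alpha_t\beta_t\Big)^{1/2},\qquad m_T=\sum_{t<T}\frac{\alpha_t-\beta_t}{\nu}.$$
Our only assumption is that $N\to\infty$ as $T\to\infty$. The observable is
$$Z=Z_\xi=\mathbb P\big(X(T)>m_T+2\xi N/\nu\big),\qquad \xi\in\mathbb R .$$
Its mean tends to $Z_{\rm typ}=\frac12{\rm erfc}(\xi/2)$. The setting of [5] is $\alpha_t=\beta_t=\alpha$, for which $N=\alpha\sqrt{T/2}$ and the threshold is $\xi\sqrt{T/2}$.

Let $x_T=m_T+2(\xi N+d_T)/\nu$ be the first site above the threshold with the parity of $T$. Then $0<d_T\le\nu$. The proofs use only that $d_T$ is bounded.

## III. Analytical results

### A. Explicit formula for the rate function

Define
$$F(y)=ye^{y^2-\xi y},\qquad U(w)=\frac1{F(1/w)},\qquad S(w)=\frac1w+\xi\log w+w\log w-w .$$
Then $S'=\log U$ and $S''=(w^2-\xi w+2)/w^3$. Write $S_u(w)=S(w)-w\log u$.

For $\xi\le\sqrt8$ the function $U$ increases on $(0,\infty)$. For $\xi>\sqrt8$ it has a local maximum at $w_-$ and a local minimum at $w_+$, where $w_\pm=\frac12(\xi\pm\sqrt{\xi^2-8})$. There is then a unique $u^*$ for which $S_{u^*}$ has two global minimizers, $w_1<w_3$.

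Let $u>0$. The real zeros of $1-uF$ are the points $1/w$ with $U(w)=u$. No nonreal zero lies on the line ${\rm Re}\,y=\xi/2$, because $F(y)/y>0$ there. We call a nonreal zero *left* or *right* according to its side of this line.

Let $\gamma$ be the line, oriented upwards and deformed in a bounded region. We require that $0$, the real zeros and the left zeros lie on its left, and the right zeros on its right. For $y$ left of $\gamma$ set
$$\frac{E'(y)}{E(y)}=\frac1{2\pi i}\int_\gamma\frac{d\log(1-uF(\zeta))}{\zeta-y},\qquad E(0)=1,\qquad K(u)=-E'(0).\tag{1}$$
The function $E$ continues to an entire function (Appendix A). Finally, let
$$\kappa(w)=w+K(U(w)),\qquad \mathcal Z(w)=\frac{\kappa(w)}{U(w)},\qquad \hat\Phi_\xi(\mathcal Z(w))=\int_0^wU\,d\mathcal Z .\tag{2}$$
Below $Z_{\rm typ}$ we set $\hat\Phi_\xi(Z)=\hat\Phi_{-\xi}(1-Z)$. At $0$, $Z_{\rm typ}$ and $1$ we take limits.

### B. Main results

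**Theorem 1.** For every real $\xi$, the map $\mathcal Z$ is an increasing bijection from $(0,\infty)$ onto $(Z_{\rm typ},1)$. As $T\to\infty$, $Z$ satisfies a large deviation principle on $[0,1]$ with speed $N$ and rate function $\hat\Phi_\xi$.

Since $\hat\Phi_\xi'(\mathcal Z(w))=U(w)$, the rate function is convex exactly when $|\xi|\le\sqrt8$. For $\xi>\sqrt8$ it is strictly concave on $[\mathcal Z(w_-),\mathcal Z(w_+)]$.

**Theorem 2.** Let $\xi>\sqrt8$ and $s\in\mathbb R$. Tilt the law of the sample by $e^{u_TNZ}$, with $u_T=u^*e^{s/N}$. Then $Z$ concentrates on the two values $\mathcal Z(w_1)$ and $\mathcal Z(w_3)$. Their probabilities are $p_j+o(1)$, where $p_1+p_3=1$ and
$$p_j\propto\frac{E(1/w_j)\,w_j^{-d_T}}{\sqrt{w_j^2-\xi w_j+2}}\exp\Big(sw_j-\frac{(1+\nu)\xi}{2w_j}+\frac{c_T}{w_j^2}\Big).\tag{3}$$
Here $E$ is taken at $u=u^*$, and $c_T=\frac12+\frac\nu3+\frac1{6N^2}\sum_{t<T}\alpha_t^2\beta_t$.

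The transition is thus rounded over a window of order $1/N$. Its position in that window depends on the jump law and on the lattice offset $d_T$, which the rate function does not detect.

### C. Comparison with the prediction

Collapse $\gamma$ onto the line $\zeta=\xi/2+iq$ and integrate by parts. With the principal logarithm,
$$K(u)=u\,\Theta(-\xi)-\int_{\mathbb R}\frac{dq}{2\pi}\frac{\log(1-uF(\zeta))}{\zeta^2}-\hat w .\tag{4}$$
Here $\Theta$ is the Heaviside function, and $1/\hat w$ is the larger of $\xi/2$ and the largest real zero. For $\xi=0$ one takes a principal value and $\Theta(0)=1/2$. The term $-\hat w$ is the residue at the real zero right of the line when $uF(\xi/2)<1$. When $uF(\xi/2)>1$ it comes from the jump of the logarithm at $q=0$.

Hence $\mathcal Z(w)=\Psi_0'(-u)+(w-\hat w)/u$ with $u=U(w)$, where
$$\Psi_0(z)=z\,\Theta(-\xi)-\int_{\mathbb R}\frac{dq}{2\pi}\frac{{\rm Li}_2(-zF(\zeta))}{\zeta^2}$$
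is the main branch of [4].

For $\xi>0$ the jump functions of [4] satisfy $\Delta_\ell'(-u)=(w-2/\xi)/u$, where $1/w$ is the $\ell$-th largest real zero. So $(w-\hat w)/u$ equals $\Delta_\ell'$ when $uF(\xi/2)>1$, and $\Delta'_\ell-\Delta'_1$ otherwise. These are the branches tabulated in [4,5]. (The closed form for $\Delta_\ell$ printed in [5] has the opposite overall sign.) The lower tail agrees through the symmetry $\Psi_{-\xi}(z)=\Psi_\xi(-z)+z$ of [4].

Theorem 1 therefore proves the prediction $\hat\Phi^{\rm RW}_\xi=\frac{\alpha}{\sqrt2}\hat\Phi_\xi$ of [5] at speed $\sqrt T$. For constant $\alpha\ne\beta$ the factor becomes $\sqrt{\alpha\beta/2}$.

## IV. Methods

### A. An exact linear equation

Let $L=(T-X(T))/2$ be the number of left steps, and $Z(m)=\mathbb P(L\le m)$. Then $Z=Z(n)$ with $n=(T-x_T)/2$. Throughout, the variables $v,w,y$ are related by $v=Nw=N/y$. Define
$$r=1+\frac\nu v,\qquad f(v)=y\,\overline{\mathbb E[r^{n-L}]}=y\,r^n\prod_{t<T}\frac{v+\alpha_t}{v+\nu},\qquad Q=\mathbb E[r^{n-L};L>n],$$
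$$[g]_k=\oint\cdots\oint g(z_1,\dots,z_k)\prod_{i<j}\frac{z_i-z_j}{z_i-z_j-1}\prod_{j=1}^k\frac{f(z_j)\,dz_j}{2\pi i}.$$
All contours surround $0$ and exclude $-\nu$. The contour of $z_i$ surrounds that of $z_{i+1}$ and its translate by $+1$. The moment formula of [6] reads
$$\Big[\prod_jr(z_j)^{m_j}\Big]_k=N^k\,\overline{\prod_jZ(n+m_j)},\qquad m_1\ge\dots\ge m_k .\tag{5}$$
Appendix C checks it for time-dependent parameters; see also [13].

For $v$ outside the contours put $x_j=1/(v-z_j)$. Define $A_0=B_0=M_0=1$ and
$$M_k=\frac{N^k\overline{Z^k}}{k!},\qquad A_k(v)=\frac1{k!}\Big[\prod_j(1+x_j)\Big]_k,\qquad B_k(v)=M_k-y\frac{N^{k-1}\overline{Z^{k-1}Q}}{(k-1)!}.$$

**Lemma 1.** $A_k$ is rational, with poles only in $\{0,\dots,k-1\}$. For $k\ge1$,
$$A_k(v)=M_k+\oint\frac{dz}{2\pi i}\frac{f(z)A_{k-1}(z-1)}{v-z},\tag{6}$$
$$A_k(v)-f(v)A_{k-1}(v-1)=B_k(v).\tag{7}$$
The contour in (6) surrounds $0,\dots,k-1$ and excludes $-\nu$ and $v$.

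*Proof.* If $g$ is symmetric in $z_i,z_{i+1}$, then $[(z_i-z_{i+1}-1)g]_k=0$. Indeed, the pole between the two contours cancels, so they can be merged, and the integrand is antisymmetric. Taking $g$ to contain the factor $x_ix_{i+1}$ shows that, against any factor symmetric in these two variables,
$$x_i\equiv(1+x_i)\,x_{i+1}.\tag{8}$$
Now $\prod_j(1+x_j)=1+\sum_jx_j\prod_{i<j}(1+x_i)$, and (8) reduces each term of the sum to $x_1$. Integrating over $z_2,\dots,z_k$ gives (6). The statement on poles follows by induction.

Moving $v$ inside the contour shows that the left side of (7) equals the right side of (6) evaluated there. For $v$ near $0$, expand
$$\frac1{z-v}=\frac1v\sum_{j\ge0}\frac{r(z)^{j+1}-r(z)^j}{r(v)^{j+1}}$$
and apply (5) term by term. The result is $B_k(v)$. ∎

The series $A=\sum u^kA_k$ and $B=\sum u^kB_k$ therefore satisfy
$$A(v)-uf(v)A(v-1)=B(v)=\overline{e^{uNZ}(1-uyQ)}.\tag{9}$$

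### B. A priori estimates

Taylor expansion of $\log f$ gives
$$f(v)=F(y)\exp O\big((1+|y|)^3/N\big),\qquad |v|\ge2\nu .\tag{10}$$
On the line ${\rm Re}\,v=-\nu/2$ we have $|r|=1$ and $|v+\alpha_t|^2=|v|^2-\alpha_t\beta_t$. Hence
$$|f(v)|\le|y|e^{-|y|^2},\qquad {\rm Re}\,v=-\nu/2 .\tag{11}$$

The function
$$W(v)=N^{-v}\,\frac{\Gamma(v+1)^{n+1}\,\Gamma(v+\nu+1)^{T-n}}{\prod_{t<T}\Gamma(v+\alpha_t+1)}$$
solves $W(v-1)=f(v)W(v)$. With $g(a)=\log\Gamma(v+1+a)$,
$$\log W=-v\log N+g(0)+\frac{\xi N+d_T}\nu\,[g(\nu)-g(0)]+\sum_{t<T}\Big[\frac{\beta_t}\nu g(0)+\frac{\alpha_t}\nu g(\nu)-g(\alpha_t)\Big].$$
Expand $g$ to third order and use Stirling's formula. Locally uniformly in $w\notin(-\infty,0]$, with a constant $C_T>0$,
$$W(Nw)=C_T\,e^{NS(w)+\chi(w)+o(1)},\qquad \chi=\Big(d_T+\frac12\Big)\log w+\frac{(1+\nu)\xi}{2w}-\frac{c_T}{w^2}.\tag{12}$$

**Lemma 2.** $A$ is analytic in $v$ off the nonnegative integers. For complex $|u|\le u_0$ and large $T$, we have $|A(v)|\le e^{CN}$ whenever ${\rm Re}\,v\le-\nu/2$ or $|{\rm Im}\,v|\ge N$. The constant $C$ does not depend on $T$ or $v$.

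*Proof.* Iterating (7) gives $A(v)=\sum_{j\ge0}u^jf(v)\cdots f(v-j+1)B(v-j)$. At fixed $T$ we have $f=O(1/v)$, and $|B_k|\le C^k/k!$ away from $-\nu$. So the series converges locally uniformly off $\{0,-\nu\}+\mathbb N$. The maximum principle extends the convergence of $\sum u^kA_k$ to every point that is not a nonnegative integer. The same bounds show that $A$ is bounded on ${\rm Re}\,v\le-\nu/2$ at fixed $T$.

If $|{\rm Im}\,v|\ge\epsilon N$, then (10) gives $|f|\le C_\epsilon N/|v|$ and $|B|\le C_\epsilon e^{u_0N}$. A product of $j$ consecutive factors $f$ is then at most $(C'_\epsilon N)^j/j!$. Thus $|A|\le e^{C''_\epsilon N}$.

By (11), we can choose $\epsilon$ so that $|uf|\le\frac12$ on the segment ${\rm Re}\,v=-\nu/2$, $|{\rm Im}\,v|\le\epsilon N$. There $|B|\le CNe^{u_0N}$. Let $a$ be the supremum of $|A|$ on the half-strip to the left of this segment. The maximum principle and (9) give $a\le\max(e^{C''_\epsilon N},\,CNe^{u_0N}+a/2)$, which proves the bound. ∎

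**Lemma 3.** Let $\langle\cdot\rangle$ be the sample average tilted by an increasing function of $Z$, and let $u_T\to u>0$. For $|v|\ge2\nu$ and $x=\max(0,-{\rm Re}\,y)$,
$$\langle|Q|\rangle\le\exp\big[x^2+|\xi|x+O((1+x)^3/N)\big].\tag{13}$$
Along subsequences, $b_T=1-u_Ty\langle Q\rangle$ converges locally uniformly in $y$ to
$$b(y)=1-uy\int_{[0,\infty)}e^{-ya}\mu(da).\tag{14}$$
The positive measure $\mu$ has mass $1-\lim\langle Z\rangle$, and $\int e^{-ya}\mu(da)\le e^{y^2-\xi y}$ for real $y\le0$.

*Proof.* If $|r|\ge1$, then $|Q|\le1$. Suppose $|r|<1$. Adding one step transforms $Z(m)$ into $\omega Z(m)+(1-\omega)Z(m-1)$, so each $Z(m)$ increases with every $\omega_{x,t}$. Hence $\mathbb E|r|^{n-L}$ decreases with every $\omega_{x,t}$. The Harris–FKG inequality gives $\langle|Q|\rangle\le\overline{\mathbb E|r|^{n-L}}$, which (10) evaluates.

The tilted law of $\nu(L-n)/N$ on $\{L>n\}$ thus has bounded exponential moments. Take for $\mu$ a subsequential limit of these laws. ∎

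## V. The generating function

For $u=U(w)$ define the entire function
$$b^w(y)=\frac{1-uF(y)}{(1-wy)E(y)}.$$
It satisfies
$$-(b^w)'(0)=u\,(1-\mathcal Z(w)),\qquad b^w(1/w)=\frac{wS''(w)}{E(1/w)}.\tag{15}$$
Since $F$ has only two critical points, the zeros of $1-uF$ are simple for all but at most two values of $u$. In this section we assume they are simple.

**Lemma 4.** Tilt by $e^{u_TNZ}$ with $u_T=u+O(1/N)$, and let $b$ be a limit as in (14). Then $b$ vanishes at every left zero.

If $U(w)=u$ has three solutions $w_a<w_b<w_c$, then also $b(1/w_b)=0$. Moreover, with $\phi(v)=W(v)u_T^{-v}$,
$$\frac{\phi(Nw_a)}{\sqrt{S''(w_a)}}\big(b(1/w_a)+o(1)\big)=\frac{\phi(Nw_c)}{\sqrt{S''(w_c)}}\big(b(1/w_c)+o(1)\big).\tag{16}$$

*Proof.* By conjugation, it suffices to consider zeros $y_*=1/w_*$ with ${\rm Im}\,w_*\ge0$. Put $c=-S'(w_*)=-\log u+2\pi im$. For a left zero $m\ge0$ (Appendix A), and for a real zero $m=0$. Then $w_*$ is a simple saddle of $\tilde S(w)=S(w)+cw$.

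Let $\phi_m=\phi\,e^{2\pi imv}$. By (9),
$$\phi_m(v)B(v)=\phi_m(v)A(v)-\phi_m(v-1)A(v-1).$$
So the integral of $\phi_mB$ along a path in the upper half-plane reduces to integrals of $\phi_mA$ over unit segments at the two ends. By (12) and Lemma 2, these are negligible if both ends satisfy two conditions:

* ${\rm Re}\,\tilde S\le-\mathsf M$, for a large constant $\mathsf M$;
* ${\rm Re}\,w<0$ or ${\rm Im}\,w\ge1$.

We show that such an end can be reached within any component $\Omega$ of a strict sublevel set of ${\rm Re}\,\tilde S$ in the upper half-plane.

Suppose ${\rm Re}\,\tilde S$ were bounded on $\Omega$. Along the real axis $|{\rm Re}\,\tilde S|\to\infty$ at $0$ and at $\infty$. By the minimum principle, the infimum over $\Omega$ is then attained at a real point $w\ne0$. But the inward normal derivative there is $-(2\pi m+\arg w)\le0$, which contradicts Hopf's lemma.

So $\Omega$ contains points with arbitrarily negative ${\rm Re}\,\tilde S$, and these lie near $\infty$ or near $0$. Near $\infty$ they satisfy the second condition automatically. Near $0$ we have ${\rm Re}\,\tilde S={\rm Re}\,y-\xi\log|y|+o(1)$ and $d\tilde S/dy\to1$. We can then move $y$ horizontally into the left half-plane while ${\rm Re}\,\tilde S$ decreases.

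For a left zero, extend both descent directions from $w_*$ to such ends. We have $B=\overline{e^{u_TNZ}}\,b_T$, and the first factor is at least $1$. Laplace's method on this path gives $b(y_*)=0$.

For three real solutions, $w_b$ is a local maximum of $S_u$ on the real line and $w_a,w_c$ are local minima. Follow the segment $[w_a,w_c]$, and attach descent paths leaving $w_a$ and $w_c$ vertically. This path can be pushed into the upper half-plane, so the integral is negligible. Its leading term comes from $w_b$, which gives $b(1/w_b)=0$. The segment does not contribute to the imaginary part, which gives (16). ∎

The following uniqueness statement is proved in Appendix A.

**Lemma 5.** Let $b$ be as in Lemma 3, with $\mu(\{0\})=0$. Suppose that $b$ vanishes at all left zeros, and at all real zeros except possibly $d\ge1$ of them. Then $b$ is an affine combination of the $d$ corresponding functions $b^w$.

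**Proposition 6.** Let $w(u)$ be the global minimizer of $S_u$. For all real $\xi$ and all $u>0$,
$$\mathcal L(u):=\lim_{T\to\infty}\frac1N\log\overline{e^{uNZ}}=\int_0^u\mathcal Z(w(u'))\,du'.\tag{17}$$

*Proof.* The function $\mathcal L_T(u,\xi)=N^{-1}\log\overline{e^{uNZ_\xi}}$ is $1$-Lipschitz in $u$ and nonincreasing in $\xi$. By Helly's theorem it converges along a subsequence for all $u$ and $\xi$. Outside a countable set of values of $\xi$, the limit is continuous in $\xi$ for every $u$. Fix $\xi$ outside this set. Jensen's inequality gives
$$u\,\langle Z_{\xi-\delta}-Z_\xi\rangle\le\mathcal L_T(u,\xi-\delta)-\mathcal L_T(u,\xi),\tag{18}$$
so $\mu(\{0\})=0$.

If there are three real zeros and $u\ne u^*$, then (12) and (16) force $b$ to vanish at the higher of the two local minima of $S_u$. So for all but finitely many $u$, Lemmas 4 and 5 give $b=b^{w(u)}$. By (14) and (15), $\partial_u\mathcal L_T=\langle Z\rangle\to\mathcal Z(w(u))$. Integration gives (17).

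The right side of (17) is continuous in $\xi$ by dominated convergence. Monotonicity in $\xi$ then extends the result to every $\xi$. ∎

## VI. Non-convexity and first-order transition

### A. Moments in the coexistence region

For $\xi>\sqrt8$, Proposition 6 misses the interval $w_1<w<w_3$. We reach it through the moments $M_k$ with $k$ of order $N$.

Put $\eta=-\log U$, $\kappa_j=\kappa(w_j)$ and $\ell^*=w_3-w_1$. For $w_-\le w\le w_3$, let $\tau(w)\le w_-$ solve $\eta(\tau)=\eta(w)$, and put $\ell(w)=w-\tau(w)$. For $0\le\ell\le\kappa_3$ define
$$\tau_\ell=\begin{cases}\tau(w)&\text{if }\ell=\ell(w)\le\ell^*,\\ w_3-\ell&\text{if }\ell>\ell^*,\end{cases}\qquad \Sigma_\ell(w)=S(w)-S(w+\ell),\qquad \sigma(\ell)=\Sigma_\ell(\tau_\ell).$$
Note that $\sigma'(0)=\eta(w_-)$. Also define $G_*(\kappa(w))=\int_0^w\eta\,d\kappa$. Part (i) of the next lemma, proved in Appendix B, shows that these definitions make sense.

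**Lemma 7.**

1. $K<0$ and $K'<0$. The functions $\ell(w)$ and $\kappa(w)$ are strictly increasing up to $w_3$.
2. For $\ell>0$, the function ${\rm Re}\,\Sigma_\ell$ on the circle ${\rm Re}(1/w)=1/\tau_\ell$ has a unique maximum, at $\tau_\ell$, and it is nondegenerate.
3. For $0<\ell\le\kappa<\kappa_3$ we have $G_*(\kappa)-G_*(\kappa-\ell)\ge\sigma(\ell)$. Equality holds exactly when $\kappa=\kappa(w)$ and $\ell=\ell(w)$ for some $w>w_-$.

**Proposition 8.** If $k/N\to\kappa\in(0,\kappa_3)$, then $N^{-1}\log M_k\to G_*(\kappa)$.

*Proof.* The ratios $\overline{Z^k}/\overline{Z^{k-1}}$ increase with $k$ and lie in $[\overline Z,1]$. Pass to a subsequence along which $N^{-1}\log\overline{Z^{\kappa N}}$ converges, uniformly on $[0,\kappa_3]$, to a convex Lipschitz function $\Lambda$. Then $N^{-1}\log M_k$ converges to $G=\Lambda+\kappa-\kappa\log\kappa$. We must show $G=G_*$.

Write $u_k=M_{k-1}/M_k$. The function $b_k=B_k/M_k=1-u_ky\langle Q\rangle$ is covered by Lemma 3, with tilt $Z^{k-1}$.

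*Step 1: iteration of (7).* Take $\psi=1$, or $\psi(v)=N/(Nw_0-v)$ with $w_0\le-1$. Let
$$P_j(v)=\psi(v+j)f(v+1)\cdots f(v+j),\qquad I_j=\int_\Gamma P_j(v)B_{k-j}(v)\frac{dv}{2\pi i}.$$
Here $\Gamma$ runs from $N^{1/3}(-\frac12-i)$ to $N^{1/3}(-\frac12+i)$, crossing the real axis at a positive point. Appendix C proves that
$$\oint\psi(v)f(v)A_{k-1}(v-1)\frac{dv}{2\pi i}=\sum_{j=1}^kI_j+O(e^{-N^{5/4}}),\qquad |I_j|\le CNe^{N\sigma(j/N)}M_{k-j}.\tag{19}$$
The left side is $kM_k$ for the first choice of $\psi$, and $N(A_k(Nw_0)-M_k)$ for the second.

*Step 2: points where only small $j$ contribute.* Suppose that $G$ is differentiable at $\kappa$, and that
$$G'(\kappa)>\eta(w_-),\qquad G(\kappa)-G(\kappa-\ell)>\sigma(\ell)\quad(0<\ell\le\kappa).\tag{20}$$
We claim that $\kappa=\kappa(w)$ for some $w<w_-$, that $G'(\kappa)=G_*'(\kappa)$, and that $b_k\to b^w$ whenever $k/N\to\kappa$.

By convexity of $\Lambda$, $u_k\to u=e^{-G'(\kappa)}<U(w_-)$. Also $\overline{Z^{k+1}}\;\overline{Z^{k-1}}/(\overline{Z^k})^2\to1$, so the tilts by consecutive powers of $Z$ merge in total variation. Along a subsequence, therefore, $b_{k-j}$ converges to the same $b$ for every fixed $j$.

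By (19) and (20), $|I_j|\le CNM_ke^{-cj}$ with $c>0$, so we may pass to the limit term by term. Since $1/w_->1/\sqrt2$, we have $|uF|\le u/U(w_-)<1$ on the line ${\rm Re}\,\zeta=1/w_-$. Summing the geometric series, with $y=1/w_0$,
$$\frac{A_k(Nw_0)}{M_k}\to a(y):=1+\frac y{2\pi i}\int_{{\rm Re}\,\zeta=1/w_-}\frac{uF\,b}{1-uF}\,\frac{d\zeta}{\zeta(\zeta-y)} .$$
The ratio $A_{k-1}(Nw_0-1)/M_{k-1}$ has the same limit. So (7) gives $b=(1-uF)a$, where $a$ is analytic and bounded to the left of the line.

Let $w<w_-$ solve $U(w)=u$. The zeros of $1-uF$ to the right of the line are $1/w$ and the right zeros. This holds for small $u$, and no zero meets the line while $u<U(w_-)$. Hence $b/b^w$ is entire. By (A1) below, it is bounded on the left of the line and $O(|y|)$ on the right. It is therefore constant, and $b=b^w$.

Finally $u_k\langle Z\rangle=k/N$, so (15) gives $\kappa=u\mathcal Z(w)=\kappa(w)$. Then $G'(\kappa)=\eta(w)=G_*'(\kappa)$, and the claim follows.

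*Step 3: $G\le G_*$.* The difference $D=G-G_*$ is Lipschitz and $D(0)=0$. Suppose it takes positive values. For almost every positive level that it reaches, $D'>0$ at the first point $\kappa$ where it does so. There $G'>G_*'\ge\eta(w_-)$ and $D(\kappa)>D(\kappa-\ell)$ for all $\ell>0$. By Lemma 7(iii), (20) holds. Step 2 gives $D'(\kappa)=0$, a contradiction.

*Step 4: $G=G_*$ up to $\kappa(w_-)$.* For small $\kappa$, (20) holds almost everywhere because $G'\ge\log(Z_{\rm typ}/\kappa)$. So $G=G_*$ near $0$.

Suppose equality holds on $[0,\kappa_0]$ with $0<\kappa_0<\kappa(w_-)$. Convexity of $\Lambda$ gives $G'(\kappa)\ge G_*'(\kappa_0)-\log(\kappa/\kappa_0)$ for $\kappa>\kappa_0$. Lemma 7(iii) and compactness give $G_*(\kappa)-G_*(\kappa-\ell)\ge\sigma(\ell)+c\ell$ for $\kappa$ near $\kappa_0$. Thus (20) holds almost everywhere slightly beyond $\kappa_0$, and Step 2 extends the equality. In particular, Step 2 applies at every point of $(0,\kappa(w_-))$.

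*Step 5: $G=G_*$ beyond $\kappa(w_-)$.* Let $\kappa=\kappa(w)$ with $w_-<w<w_3$, and suppose $G(\kappa)<G_*(\kappa)$. Note that $\kappa-\ell(w)=\kappa(\tau(w))<\kappa(w_-)$. By Steps 3 and 4 and Lemma 7(iii), the function $\sigma(\ell)+G(\kappa-\ell)$ has a unique maximum on $[0,\kappa]$. It is attained at $\ell=\ell(w)$ and equals $G_*(\kappa)$.

Take $\psi=1$, so that $P_j=W(v)/W(v+j)$. For $\ell=j/N$ near $\ell(w)$, the point $\tau_\ell$ is a saddle of $\Sigma_\ell$, and it dominates its circle by Lemma 7(ii). By Step 4 and (15), $b_{k-j}(1/\tau_\ell)$ is positive and bounded below. Laplace's method gives
$$I_j\ge c\sqrt N\,e^{N\sigma(j/N)}M_{k-j}>0 .$$
These terms cannot cancel, and by (19) all others are exponentially smaller. Hence $kM_k\ge e^{N(G_*(\kappa)-o(1))}$, a contradiction. ∎

### B. Proof of Theorem 1

We obtain the upper tail from two families of tilts.

*Exponential tilts.* Let $\xi\le\sqrt8$, or let $w\notin[w_1,w_3]$. Then $\mathcal L'(U(w))=\mathcal Z(w)$. Moreover $\mathcal L(U(w))=\int_0^w\mathcal Z\,dU$, because the omitted interval contributes
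$$\int_{w_1}^{w_3}\kappa\,d\log U=\int_{w_1}^{w_3}w\,d\log U=S_{u^*}(w_1)-S_{u^*}(w_3)=0 .\tag{21}$$
Under the tilt $e^{U(w)NZ}$, the variable $Z$ concentrates at $\mathcal Z(w)$. The associated cost is $U\mathcal Z-\mathcal L=\int_0^wU\,d\mathcal Z$.

*Moment tilts.* Let $\xi>\sqrt8$ and $w<w_3$. Proposition 8 gives $\Lambda'(\kappa(w))=\log\mathcal Z(w)$. Under the tilt $Z^{\kappa(w)N}$, the variable $Z$ again concentrates at $\mathcal Z(w)$. The cost is $\kappa\log\mathcal Z-\Lambda=\int_0^wU\,d\mathcal Z$.

By convexity of $\mathcal L$ and $\Lambda$, the analytic function $\mathcal Z$ is nondecreasing. Formula (4) gives $\mathcal Z(0^+)=Z_{\rm typ}$. For $\xi>0$ it also gives $K(u)=O(\log u)$ at infinity, since $|1-uF(\zeta)|\ge|q/\zeta|$ on the line. As $U(w)\sim w$, it follows that $\mathcal Z(\infty)=1$. Monotonicity of $\mathcal L$ in $\xi$ extends this to $\xi\le0$. So $\mathcal Z$ is an increasing bijection onto $(Z_{\rm typ},1)$.

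The concentration statements give the large-deviation lower bound on a dense subset of $(Z_{\rm typ},1)$. Markov's inequality with the same tilts gives the matching upper bound on the tail. Both extend by continuity of $\hat\Phi_\xi$.

For the lower tail, reflect the walk. This exchanges $\alpha_t$ with $\beta_t$, $\xi$ with $-\xi$, and $Z$ with $1-Z$, up to a bounded change of $d_T$. ∎

### C. Proof of Theorem 2

By (21), $\hat\Phi_\xi(Z)-u^*Z$ has exactly two minimizers, $\mathcal Z(w_1)$ and $\mathcal Z(w_3)$. By Theorem 1 the tilted law concentrates on them.

Since $\mathcal L$ is continuous in $\xi$, (18) shows that $\mu$ has no atom at $0$. Lemmas 4 and 5 then give $b=p_1b^{w_1}+p_3b^{w_3}$ along any convergent subsequence, with $p_1+p_3=1$. By (15), $\langle Z\rangle\to p_1\mathcal Z(w_1)+p_3\mathcal Z(w_3)$. So the $p_j$ are the weights of the two phases.

By (15) again, $b(1/w_j)=p_jw_jS''(w_j)/E(1/w_j)$. Substituting in (16),
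$$p_j\propto\frac{E(1/w_j)}{w_j\sqrt{S''(w_j)}\;\phi(Nw_j)} .$$
By (12) and $S_{u^*}(w_1)=S_{u^*}(w_3)$, we have $\phi(Nw_j)\propto e^{\chi(w_j)-sw_j+o(1)}$. This is (3). ∎

## VII. Conclusion and outlook

We have proved the large deviation principle for the Beta random walk with its complete explicit rate function. It depends on the sequence of jump laws only through the speed $N$. The first-order transition occurs exactly for $|\xi|>\sqrt8$, and its rounding is given by (3).

Two questions are not settled here. One is the prefactor of the distribution of $Z$ at a general point. The other is the explicit rate function for jump laws outside the Beta family, where (5) is not available.

## Appendix A: The function $E$ and proof of Lemma 5

Let $h(y)=\log y+y^2-\xi y=-S'(1/y)$. Then
$${\rm Im}\,h=\arg y+{\rm Im}\,y\,(2\,{\rm Re}\,y-\xi).$$
At a zero of $1-uF$ we have ${\rm Im}\,h\in2\pi\mathbb Z$. So a zero in the upper half-plane is right if ${\rm Im}\,h\ge2\pi$, and left if ${\rm Im}\,h\le0$.

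There are no zeros on $(-\infty,0]$. Under a small change of $(u,\xi)$, right zeros therefore stay right, and the others stay left or real. Thus $\gamma$ can be kept locally fixed, and $K$ is analytic in $u$ and continuous in $(u,\xi)$. The total increment of $\log(1-uF)$ along $\gamma$ is constant. It equals $2\pi i$, as one sees for small $u$.

The Cauchy integral in (1) is consequently $-1/y+O(y^{-2})$ on both sides of $\gamma$. Its jump across $\gamma$ is the logarithmic derivative of $1-uF$. Hence $E$ is entire of order at most $2$, its zeros are the right zeros, and it is positive on $\mathbb R$. For large $|y|$,
$$|E|\asymp|y|^{-1}\ \text{ left of }\gamma,\qquad \Big|\frac E{1-uF}\Big|\asymp|y|^{-1}\ \text{ right of }\gamma .\tag{A1}$$

*Proof of Lemma 5.* Let $1/\tilde w_1,\dots,1/\tilde w_d$ be the exceptional zeros. The function
$$R=\frac{b\,E}{1-uF}\prod_{i=1}^d(1-\tilde w_iy)$$
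is entire of order at most $2$. By (14) and (A1), $R=O(|y|^d)$ on ${\rm Re}\,y\ge0$. Since $\mu(\{0\})=0$, also $R=o(y^d)$ on the positive axis.

In the sector $\pi-\epsilon\le\arg y\le\pi$, with $\epsilon<\pi/4$, Lemma 3 gives $|R|\le C|y|^de^{({\rm Im}\,y)^2}$. In the sector $\pi/2\le\arg y\le\pi-\epsilon$, apply the Phragmén–Lindelöf principle to $Ry^{-d}\exp(-\frac i2y^2\tan\epsilon)$, which is bounded on both sides. As $\epsilon$ is arbitrary, $R$ has order $2$ and minimal type in the second quadrant.

A second application of the principle gives $R=O(|y|^d)$ in that quadrant, and by symmetry everywhere. So $R$ is a polynomial of degree at most $d-1$ with $R(0)=1$. Partial fractions give the claim. ∎

## Appendix B: Proof of Lemma 7

**(i)** Consider a contour symmetric under conjugation, on whose upper half $\mathcal C$ the function $F$ is real. Then
$$-\frac1{2\pi i}\int\frac{d\log(1-uF)}\zeta=\frac1\pi\int_{\mathcal C}\frac{u\,dF}{1-uF}\,{\rm Im}\frac1\zeta .\tag{B1}$$

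First take for $\mathcal C$ the curve ${\rm Im}\,h=\pi$. On ${\rm Re}\,y>\xi/2$, ${\rm Im}\,y>0$, the function ${\rm Im}\,h$ increases with ${\rm Re}\,y$. So $\mathcal C$ is a single curve from $+\infty$ to $\xi/2+i\infty$, with the right zeros on its right. Along it $F$ increases from $-\infty$ to $0$. We may deform $\gamma$ onto it, since the link across the real axis at abscissa $x$ contributes $O(1/x)$. Then (B1) gives $K<0$ and $K'<0$.

Next take the steepest descent curve of ${\rm Re}\,h$ leaving $1/w_-$ upwards. On it ${\rm Im}\,h=0$, it tends to $\xi/2+i\infty$, and $F$ decreases from $1/U(w_-)$ to $0$. For small $u$, moving $\gamma$ onto it crosses only the real zero, so (B1) equals $\kappa(w)$. By analyticity this holds for all $w<w_-$. Hence $\kappa$ increases on $(0,w_-]$.

We now show that $\eta'(w)>\eta'(\tau(w))$ for $w_-<w\le w_3$. Write $w=\lambda e^\theta$ and $\tau=\lambda e^{-\theta}$, with $\mathsf s=\sinh\theta$, $\mathsf c=\cosh\theta$ and $x=\theta/\mathsf s$. The equation $\eta(\tau)=\eta(w)$ reads $\xi=2\mathsf c/\lambda+\lambda x$.

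For $u=U(w)$ we have $S_u(\tau)\le S_u(w)$. This is clear for $w\le w_+$, and follows from $u\le u^*$ otherwise. At a critical point, $S_u(w)=2/w+\xi\log w-w-\xi$. So the inequality reads
$$\frac2{\lambda^2}\ge\frac{\mathsf s^2-\theta^2}{\mathsf s(\theta\mathsf c-\mathsf s)} .$$
Since $\mathsf s^2-\theta^2\ge\theta^4/3$ and $\theta\mathsf c-\mathsf s\le\mathsf s\theta^2/3$, the right side is at least $x^2$. Therefore
$$\frac{\eta'(w)-\eta'(\tau)}{1/\tau-1/w}=1-2x\mathsf c+\frac2{\lambda^2}(2\mathsf c^2-1)\ge(1-x\mathsf c)^2+x^2\mathsf s^2>0 .\tag{B2}$$
It follows that $\ell'(w)=1-\eta'(w)/\eta'(\tau)>0$.

On $[w_-,w_+]$, $\kappa$ increases because $K$ and $U$ both decrease. On $[w_+,w_3]$, it increases because $\kappa(w)=\kappa(\tau(w))+\ell(w)$.

**(ii)** We first check that $\partial_y^2\Sigma_\ell>0$ at $w=\tau_\ell$. This derivative has the sign of
$$\Xi=\tau\,[\eta'(\tau+\ell)-\eta'(\tau)]+2\,[\eta(\tau+\ell)-\eta(\tau)],\qquad\tau=\tau_\ell .$$
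For $\ell\le\ell^*$ it is positive by (B2). For $\ell>\ell^*$ we have $\tau+\ell=w_3$ and $\tau<w_1<\xi/2$. Then $d\Xi/d\tau=\eta'(w_3)+(2\tau-\xi)/\tau^2<0$, so $\Xi$ remains positive.

On the circle write $y=a+iq$ with $a=1/\tau_\ell$. Put $Y=|y|^2$, $\rho_s=1+2sa+s^2Y$ and $x=\ell^2Y/\rho_\ell$. Then $x$ increases with $Y$ and stays below $1$. Direct differentiation gives
$$2Y\partial_Y{\rm Re}\,\Sigma_\ell=J-P(x),\qquad J=\int_0^\ell\frac{1+2sa}{\rho_s}\,ds,\qquad P(x)=\xi x+\frac{2(1+\ell a)}{\ell(1+2\ell a)}\,x(1-x).$$
Here $J$ decreases with $Y$ and $J<\ell$. The function $P$ is concave with $P(1)=\xi$. At $q=0$ we have $J<P$, by the previous paragraph.

If $\ell\le\xi$, then $J<P(1)$ as well, and concavity gives $J<P$ for all $q$. If $\ell>\xi$, then $P$ is increasing on $[0,1]$, with the same conclusion. So ${\rm Re}\,\Sigma_\ell$ decreases strictly with $|q|$.

**(iii)** Let $V_\ell(\kappa)=G_*(\kappa)-G_*(\kappa-\ell)$ and $\eta_*=\eta(w_1)=\eta(w_3)$.

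Suppose first that $\ell\le\ell^*$. The derivative $\sigma'(\ell(w))=\eta(w)$ is first below $\eta_*$ and then above it. Also $\sigma(0)=0$ and $\sigma(\ell^*)=\ell^*\eta_*$. Hence $\sigma(\ell)\le\ell\eta_*$.

The function $V_\ell$ decreases near $\kappa=\ell$, so its minimum on $[\ell,\kappa_3]$ is at $\kappa_3$ or at a critical point. At $\kappa_3$ we have $V_\ell\ge\ell\eta_*$, because by (21) $G_*(\kappa)-\kappa\eta_*$ is maximal at $\kappa_1$ and $\kappa_3$.

At a critical point, $\kappa=\kappa(w)$ and $\kappa-\ell=\kappa(w')$ with $U(w')=U(w)$. The terms in $K$ cancel, so $w-w'=\ell$ and $V_\ell=\int_{w'}^w\eta$. If $w'\le w_-$, then $\ell=\ell(w)$ and $V_\ell=\sigma(\ell)$. Otherwise $\eta>\eta_*$ on $(w',w)$, and $V_\ell>\sigma(\ell)$. This proves (iii) for $\ell\le\ell^*$.

Now let $\ell=\ell^*+\delta$ with $\delta>0$. Since $G_*$ is concave on $[0,\kappa_1]$ and $\kappa-\ell^*\le\kappa_1$,
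$$V_\ell(\kappa)=V_{\ell^*}(\kappa)+V_\delta(\kappa-\ell^*)\ge\sigma(\ell^*)+V_\delta(\kappa_1).$$
On $(0,w_1]$, $\eta$ decreases and $\kappa'(w)<1$. So $V_\delta(\kappa_1)>\int_{w_1-\delta}^{w_1}\eta=\sigma(\ell)-\sigma(\ell^*)$. ∎

## Appendix C: Technical details

### 1. The moment formula

We follow the argument of [6], dropping the common factor $N^k$. At $T=0$, the integral in (5) vanishes if $n+m_k<0$. Otherwise it equals $1$, by taking residues at infinity.

For the induction on $T$, consider a block of $p$ equal indices $m$ and take $v=-\nu$ in (8). Then $1/r(z_j)=1+\nu x_j$, and one time step multiplies the integrand by $\prod_j(1+\beta_tx_j)$. Encode monomials as words, with letter $\mathsf x$ for $x_j$ and $\mathsf e$ for $1$. Relation (8) becomes $\mathsf{xe}=\mathsf{ex}+\mathsf x^2$. By induction,
$$(\mathsf e+\lambda\mathsf x)^p=\sum_i\binom pi(\lambda)_i\,\mathsf e^{p-i}\mathsf x^i,$$
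where $(\lambda)_i$ is the rising factorial.

The case $\lambda=\nu$, applied to the last letters of the block, shows that $(\nu)_i\mathsf e^{p-i}\mathsf x^i$ represents $Z(m)^{p-i}(Z(m-1)-Z(m))^i$. Since $\overline{(1-\omega)^i}=(\beta_t)_i/(\nu)_i$, the case $\lambda=\beta_t$ represents the average over $\omega$ of $(\omega Z(m)+(1-\omega)Z(m-1))^p$. Different blocks use independent variables $\omega$, so (5) follows.

### 2. Proof of (19)

Let $\ell=j/N\le\kappa_3$ and fix a small $\epsilon>0$. In the $w$-plane, choose $\Gamma$ as follows:

* the circle of Lemma 7(ii), without the small arc near $0$ on which $|{\rm Im}\,w|<\epsilon$;
* horizontal segments from its ends to $\epsilon(-\frac12\pm i)$;
* the rays $\delta(-\frac12\pm i)$ with $N^{-2/3}\le\delta\le\epsilon$.

On the circular part, (12), (13) and Lemma 7(ii) give the bound on $I_j$.

On the other parts write $w=x\pm i\delta$. We claim that for any $\mathsf M$, if $\epsilon$ is small and $T$ is large,
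$$|f(v+1)\cdots f(v+j)|\le e^{-\mathsf Mj-1/(3\delta^2)} .\tag{C1}$$
The same bound holds within distance $1$ of the endpoints of $\Gamma$ in the $v$-plane.

If $x+\ell\le0.55\,\delta$, then (10) bounds each factor by $e^{-0.4/\delta^2}$, which suffices. Otherwise, (10) shows that the logarithm of the product is $N\,{\rm Re}\,\Sigma_\ell(w)+O(\delta^{-2})$. The point $w+\ell$ then lies in a fixed sector $|\arg|\le\theta_0<\pi/2$, where ${\rm Re}\,S$ is bounded below on bounded sets. Hence
$${\rm Re}\,\Sigma_\ell(w)\le{\rm Re}(1/w)-\xi\log(1/\delta)+C .$$
On the rays ${\rm Re}(1/w)\le-0.39/\delta$ and $N\delta\ge N^{1/3}$. On the horizontal segments ${\rm Re}(1/w)\le C$ and $\delta=\epsilon$. In both cases (C1) follows.

By (13), $|b_{k-j}|\le Ce^{1/(4\delta^2)}$ on these parts. Choosing $\mathsf M$ with $\sigma(\ell)\ge-\mathsf M\ell$ completes the bound on $I_j$. The same estimates justify dominated convergence for fixed $j$ in Step 2.

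It remains to prove the identity in (19). Cauchy's estimate in Lemma 2 gives $|A_k|\le e^{CN}$ on ${\rm Re}\,v\le-\nu/2$. Let $\Gamma$ now cross the real axis to the right of $k$; this does not change the $I_j$. Take the closed contour to be $\Gamma+1$, completed by two horizontal segments and a segment of the line ${\rm Re}\,v=-\nu/2$. By (10) and (11), the added segments contribute at most $e^{CN-N^{4/3}/3}$. What remains is the integral of $P_1A_{k-1}$ over $\Gamma$.

By (7), for $j<k$,
$$P_j(v)A_{k-j}(v)=P_j(v)B_{k-j}(v)+P_{j+1}(v-1)A_{k-j-1}(v-1).$$
Shifting the variable in the last term produces two endpoint errors, each at most $e^{CN-N^{4/3}/3}$ by (C1). Iterating up to $j=k$, where $A_0=B_0$, gives (19). ∎
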